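# Convex Delaunay graphs are spanners: a short proof by averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bose, Carmi, Collette and Smid proved that the Delaunay graph defined by any planar convex body $C$ has bounded stretch factor. We give a short proof that uses no earlier result on spanners. We walk through the Voronoi diagram along a random segment and bound the expected length of the walk by the divergence theorem. No general position, smoothness or symmetry is assumed. The resulting bound, $\frac{44}{3}\operatorname{diam}(C)/\operatorname{width}(C)$, is smaller than the original bound for every $C$.

## 1. Introduction

Let $C\subset\mathbb R^2$ be compact and convex, with the origin in its interior, and let $S$ be a finite set of points, called *sites*. The Delaunay graph $DG_C(S)$ is the dual of the Voronoi diagram of $S$ under the convex distance function of $C$ (see Section 2). Its *stretch factor* is the least $t$ such that any two sites $p,q$ are joined by a path of Euclidean length at most $t|q-p|$.

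### Previous results

The known general bound uses two parameters. Distinct points $x,y\in\partial C$ split $\partial C$ into two arcs.

- Each arc contains the apex of an isosceles triangle with base $xy$. Take the larger of the two base angles, and let $\alpha_C$ be its minimum over $x,y$.
- Divide the length of the longer arc by $|x-y|$ and maximize over chords $xy$ through an interior point $o$. Let $\kappa_C$ be the minimum of this quantity over $o$.

**Theorem A** (Bose, Carmi, Collette and Smid [3]). *For every $C$ and $S$, the stretch factor of $DG_C(S)$ is at most*

$$
t_C=\begin{cases}
2\kappa_C\max\bigl(3/\sin(\alpha_C/2),\,\kappa_C\bigr)&\text{if $DG_C(S)$ is a triangulation,}\\
2\kappa_C^2\max\bigl(3/\sin(\alpha_C/2),\,\kappa_C\bigr)&\text{otherwise.}
\end{cases}
$$

The proof in [3] establishes four properties: planarity, the diamond property, a length bound for one-sided paths, and a visible-pair property. It then applies a variant of the Das–Joseph spanner theorem [7], obtained by inspecting a proof of Bose, Lee and Smid [5]. Bose, De Carufel and van Renssen [4] simplified parts of the argument and extended it to constrained graphs, assuming general position. They use the same four properties and the same external theorem, and obtain the same bound. I know of no other proof for arbitrary $C$.

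Much sharper constants are known for particular shapes. For the equilateral triangle the worst-case stretch factor is $2$ [6]. For rectangles it is known exactly and grows linearly with the aspect ratio [14]. For the disk, successive upper bounds are $5.09$ [8], $2.42$ [10], $1.998$ [15] and, in a recent computer-assisted preprint, $1.5949$ [13]. We do not improve these special cases.

### What is new

Let $D$ be the diameter of $C$ and $w$ its minimum width. Let $\|\cdot\|$ be the norm with unit ball $C-C$. Two points of a homothet $x+\tau C$ are within distance $\tau$ in this norm. The support function of $C-C$ is the directional width of $C$, so

$$
w\|z\|\le |z|\le D\|z\|. \tag{1}
$$

Let $\delta$ be the shortest-path distance in $DG_C(S)$ when each edge $uv$ has length $\|v-u\|$.

**Theorem B.** *For every $C$ and $S$ and all $p,q\in S$,*

$$
\delta(p,q)\le \tfrac{44}{3}\,\|q-p\|.
$$

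*Hence, by (1), the stretch factor of $DG_C(S)$ is at most $\frac{44}{3}D/w$.*

Section 5 checks that $t_C\ge 16D/w$, so Theorem B implies both cases of Theorem A.

The main contribution is the proof. It uses none of the four properties above and no Das–Joseph theorem. It consists of one local inequality for Voronoi edges (Section 3) and one averaging argument (Section 4). The explicit bound is also new. It is linear in $D/w$, as rectangles require, whereas $t_C$ is at least quadratic. (A linear bound with some absolute constant can also be deduced from Theorem A by an affine change of coordinates, in the manner of [2].)

Following the Voronoi cells along a segment is the "direct path" of Dobkin, Friedman and Supowit [8]. In the Euclidean case, the mean length of such paths was computed for Poisson sites by Baccelli, Tchoumatchenko and Zuyev [1], and as a large-scale average over rigid motions by Edelsbrunner and Nikitenko [9]. Here a local average, in the spirit of the classical length–area method, gives a worst-case bound.

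## 2. Definitions

Put

$$
g(z)=\min\{\lambda\ge0: z\in\lambda C\},\qquad
\rho(x)=\min_{v\in S}g(v-x),\qquad
\sigma(\nu)=\max_{c\in C}\,c\cdot\nu .
$$

The function $g$ is convex, positively homogeneous and Lipschitz, and $g(v-x)$ is the convex distance from $x$ to $v$. Let $W(v)=\{x:g(v-x)=\rho(x)\}$.

As in [3], ties are broken by a linear order $\prec$ on $S$. That paper uses the lexicographic order, but any order will do. The Voronoi cells $V(v)$ are defined recursively by

$$
U(v)=\operatorname{int}\Bigl(W(v)\setminus\bigcup_{u\prec v}V(u)\Bigr),
\qquad V(v)=\operatorname{cl}U(v)\subseteq W(v).
$$

We take as given only the standard structure that underlies the definition of the dual graph [11, 12]: the cells subdivide the plane with finitely many Voronoi vertices and edges, and each edge borders exactly two cells. Two sites are adjacent in $DG_C(S)$ when their cells share an edge. For a Voronoi edge $E$, we call these sites $u_E$ and $v_E$.

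**Walking along a segment.** Suppose a segment $I$ avoids the Voronoi vertices and has its ends in $V(p')$ and $V(q')$. Since $I$ is connected, there is a sequence of distinct cells from $V(p')$ to $V(q')$ in which consecutive cells meet on $I$. They meet on a common edge, so

$$
\delta(p',q')\le\sum_{E:\;E\cap I\ne\emptyset}\|v_E-u_E\|. \tag{2}
$$

Every site is interior to its own cell, so (2) shows in particular that the graph is connected.

**Changing coordinates.** The graph is unchanged if we scale $C$, translate $S$, or apply one invertible linear map to both, keeping the order of the sites.

It is also unchanged if $C$ is replaced by $C-o$ with $o\in\operatorname{int}C$, as observed in [12]. Indeed, $x+\lambda C=(x+\lambda o)+\lambda(C-o)$. Thus $x\mapsto x+\rho(x)o$ preserves the set of nearest sites. It has the continuous inverse $x\mapsto x-\rho'(x)o$, where $\rho'$ is defined using $C-o$. It therefore carries one diagram homeomorphically onto the other.

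## 3. The local inequality

In the Euclidean diagram, the edge between $V(u)$ and $V(v)$ is perpendicular to $v-u$. Lemma 2 is a substitute for this fact, and Lemma 1 is its geometric content.

Call $u^*$ a *support vector* at $u\in\partial C$ if $u^*\cdot c\le 1=u^*\cdot u$ for all $c\in C$.

**Lemma 1.** *Let $u^*,v^*$ be support vectors at distinct points $u,v\in\partial C$, and put $n=v^*-u^*$. If $\pm k\in C$, then*

$$
\|v-u\|\,|n\cdot k|\le n\cdot(v-u).
$$

*Proof.* Note that $n\cdot u\le0\le n\cdot v$. It suffices to find $c,c'\in C$ with $c-c'$ a multiple of $v-u$ and $|n\cdot(c-c')|\ge|n\cdot k|$, because $\|c-c'\|\le1$.

Suppose first that $k$ and $-k$ lie in one closed half-plane bounded by the line $uv$. One of them, say $k$, is no farther from this line than the origin is. Choose $m\in[u,v]$ with $n\cdot m=0$. The parallel to $uv$ through $k$ meets $[0,m]$ at a point $c'$, and $n\cdot c'=0$. Take $c=k$.

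Otherwise the line $uv$ strictly separates $k$ from $-k$. It then passes through the interior of $C$, so it meets $C$ exactly in $[u,v]$. Hence $[u,v]$ and $[-k,k]$ share a point $y$. On $[u,v]$ the functional $u^*$ is largest at $u$, so $u^*\cdot v\le u^*\cdot y$. Likewise $v^*\cdot u\le v^*\cdot y$. Therefore

$$
n\cdot(v-u)=2-u^*\cdot v-v^*\cdot u
\;\ge\; 2-|u^*\cdot k+v^*\cdot k|
\;\ge\; |v^*\cdot k-u^*\cdot k|.
$$

The last step holds because $u^*\cdot k$ and $v^*\cdot k$ lie in $[-1,1]$. Take $c=v$ and $c'=u$. ∎

**Lemma 2.** *A Voronoi edge between $V(u)$ and $V(v)$ lies on the graph of a Lipschitz function, in suitably rotated coordinates. If $\pm k\in\operatorname{int}C$, then its unit normal $\nu$, directed from $V(u)$ to $V(v)$, satisfies almost everywhere*

$$
\|v-u\|\,|\nu\cdot k|\le \nu\cdot(v-u).
$$

*Proof.* By symmetry, assume $u\prec v$. Put

$$
\varphi(x)=g(u-x)-g(v-x),\qquad B=\{\varphi>0\},\qquad e=\frac{v-u}{\|v-u\|}.
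$$

Clearly $V(u)$ misses $B$. Also $V(v)\subseteq\operatorname{cl}B$. To see this, note that the open set $U(v)\setminus\operatorname{cl}B$ lies in $W(u)$ and misses the cells of all sites preceding $v$. It is thus both contained in $U(u)$ and disjoint from $V(u)$, so it is empty. Hence the edge lies on $\partial B$.

For almost every $x$ we have $\nabla\varphi(x)=\nabla g(v-x)-\nabla g(u-x)$. The two terms are support vectors at

$$
v_x=\frac{v-x}{g(v-x)}\qquad\text{and}\qquad u_x=\frac{u-x}{g(u-x)}.
$$

At a zero of $\varphi$, the vector $e_x=(v_x-u_x)/\|v_x-u_x\|$ equals $e$. By continuity, near that zero we can write $e+k=e_x+k_x$ with $\pm k_x\in C$. Lemma 1 then gives $\nabla\varphi\cdot(e+k)\ge0$ almost everywhere nearby.

So the Lipschitz function $\varphi$ is nondecreasing in direction $e+k$ near each of its zeros. A ray in this direction that starts in $B$ therefore has no first zero, and stays in $B$.

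As $k$ varies over $\operatorname{int}(C\cap -C)$, the vectors $e+k$ generate an open convex cone $\Gamma$ containing $e$. We have shown that $B+\Gamma\subseteq B$. Since $v\in B$ and $u\notin B$, the set $B$ is the region above a Lipschitz graph, with $e$ pointing upward. Wherever its inner normal $\nu$ exists, $\nu\cdot(e\pm k)\ge0$. This is the claimed inequality. ∎

## 4. Proof of Theorem B

Assume $|S|\ge2$. Let $t$ be the maximum of $\delta(p,q)/\|q-p\|$ over distinct sites, and let $p,q$ attain it. The coordinate changes of Section 2 preserve these ratios.

**Normalization.** Fix $L>1$. Choose coordinates with $p=(0,0)$ and $q=(1,0)$. Scale $C$ so that its longest horizontal chord has length $L$. Then stretch the plane vertically so that $C$ has height $1$. Now

$$
\delta(p,q)=t/L,\qquad \operatorname{area}(C)\le L.
$$

Since $L>1$, the interior of $C$ contains a horizontal segment of length $1$. Translate $C$ so that the ends of this segment are $\pm k$, where $k=(\frac12,0)$.

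**A random segment.** Let $a$ be a highest point and $b$ a lowest point of $C$. The broken line with vertices $-a/4,\ 0,\ -b/4$ has height $\frac14$. Choose a point $z$ on it whose height is uniformly distributed. Then $z=-\tau a$ or $z=-\tau b$, where $\tau$ is uniform on $[0,\frac14]$ and $g(-z)=\tau$.

The horizontal segments $I_z=[p+z,\,q+z]$ sweep out a polygon $R$ of area $\frac14$, made of two parallelograms. Measuring distances to $p$ and to $q$, subadditivity of $g$ gives

$$
\rho\bigl(z+(s,0)\bigr)\le\tau+2\min(s,1-s)\qquad(0\le s\le1). \tag{3}
$$

**Step 1: the expected length of the walk.** Let $p',q'$ be sites whose cells contain $p+z$ and $q+z$. The homothet $p+z+\tau C$ contains $p$, so it also contains the nearest site $p'$. Thus $\|p-p'\|\le\tau$, and $\delta(p,p')\le t\tau$ by the definition of $t$. Likewise $\delta(q',q)\le t\tau$. Almost surely $I_z$ avoids the Voronoi vertices, and then (2) gives

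$$
t/L\le 2t\tau+\sum_{E:\;E\cap I_z\ne\emptyset}\|v_E-u_E\|.
$$

Write $d\ell$ for Euclidean arc length and $\nu=(\nu_1,\nu_2)$ for the unit normal of $E$ directed from $V(u_E)$ to $V(v_E)$. The set of heights of points of $E\cap R$ has measure at most $\int_{E\cap R}|\nu_1|\,d\ell$. So $I_z$ meets $E$ with probability at most four times this integral. By Lemma 2,

$$
\|v_E-u_E\|\,|\nu_1|\le2\,(v_E-u_E)\cdot\nu.
$$

Taking expectations, we obtain

$$
\frac tL\le\frac t4+8\Phi,
\qquad\text{where}\quad
\Phi=\sum_E\int_{E\cap R}(v_E-u_E)\cdot\nu\,d\ell. \tag{4}
$$

**Step 2: the sum telescopes.** Let $f(x)$ be a site whose cell contains $x$. On $\partial R$, let $\nu$ denote the outer normal. Suppose first that $\partial R$ meets the Voronoi edges in finitely many points.

For each site $v$, the constant vector field $v$ has zero flux out of $V(v)\cap R$. Add these identities. Each edge $E$ contributes $\int_{E\cap R}(u_E-v_E)\cdot\nu\,d\ell$, so

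$$
\Phi=\int_{\partial R}f(x)\cdot\nu\,d\ell.
$$

Now $f(x)\in x+\rho(x)C$, and $\int_{\partial R}x\cdot\nu\,d\ell=2\operatorname{area}(R)$. Hence

$$
\Phi\le2\operatorname{area}(R)+\int_{\partial R}\rho(x)\,\sigma(\nu)\,d\ell. \tag{5}
$$

The finiteness assumption can be dropped. Almost every line of a given direction meets a bounded Lipschitz arc in finitely many points, so we may apply (5) after moving the sides of $R$ slightly outward. This does not decrease $\Phi$, whose integrand is nonnegative by Lemma 2, and the right side of (5) varies continuously.

**Step 3: the boundary integral.** By (3), the integral of $\rho$ over each horizontal side of $R$ is at most $\frac14+\frac12$. The values of $\sigma(\nu)$ on these two sides add up to the height of $C$, which is $1$. Together these sides contribute at most $\frac34$.

On the two sides corresponding to $z=-\tau a$, we have $\rho\le\tau$ and $d\ell=|a|\,d\tau$. Their normals $\pm\nu$ are perpendicular to $a$. Together they contribute at most

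$$
|a|\bigl(\sigma(\nu)+\sigma(-\nu)\bigr)\int_0^{1/4}\tau\,d\tau
\;\le\;\frac{2\operatorname{area}(C)}{32}\;\le\;\frac L{16}.
$$

Here we used that $C$ contains two triangles with base $[0,a]$, on opposite sides of it, of heights $\sigma(\nu)$ and $\sigma(-\nu)$. The same bound holds for the two sides corresponding to $b$.

Thus (5) gives $\Phi\le\frac12+\frac34+\frac L8$, and (4) becomes

$$
\frac tL\le\frac t4+10+L.
$$

The number $t$ is finite and does not depend on $L$. Letting $L\downarrow1$ gives $t\le\frac{44}{3}$. ∎

## 5. Theorem B implies Theorem A

Let $P$ be the perimeter of $C$. Through any interior point, the chord in the direction of minimum width has length at most $w$, and one of its arcs has length at least $P/2$. Hence

$$
\kappa_C\ge \frac{P}{2w}\ge\frac Dw\ge1.
$$

By the definition of $\alpha_C$, a diameter of $C$ is the base of an inscribed isosceles triangle with base angle at least $\alpha_C$. Comparing perimeters gives $P\ge D(1+\sec\alpha_C)$.

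Put $s=\sin(\alpha_C/2)$, so that $\cos\alpha_C=1-2s^2>0$. The identity

$$
1-(8s-2)(1-2s^2)=(2s-1)^2(4s+3)
$$

shows that $\sec\alpha_C\ge8s-2$. Together with $\sec\alpha_C\ge1$, this gives $3(1+\sec\alpha_C)\ge 4+2(8s-2)=16s$. In both cases of Theorem A, therefore,

$$
t_C\;\ge\;\frac{6\kappa_C}{s}\;\ge\;\frac{3(1+\sec\alpha_C)}{s}\cdot\frac Dw\;\ge\;16\,\frac Dw\;>\;\frac{44}{3}\,\frac Dw .
$$

So Theorem B implies Theorem A, with a strictly smaller bound. ∎

## 6. A by-product in higher dimensions

The averaging argument does not use planarity of the graph. For the Euclidean distance the local inequality is trivial, so the argument works in every dimension.

**Proposition.** *Let $S\subset\mathbb R^d$ be finite, with $d\ge2$. Join two sites when their Euclidean Voronoi cells share a $(d-1)$-dimensional face. The resulting graph has stretch factor less than $8d$.*

*Proof.* The graph is connected, as before. Let $p,q$ attain the stretch factor $t$, and scale so that $|q-p|=1$. Choose $z$ uniformly in the $(d-1)$-ball of radius $\frac18$ centered at $0$ and orthogonal to $q-p$. Let $A$ be the volume of this ball. The segments $[p+z,q+z]$ sweep out a cylinder $R$ and almost surely avoid all Voronoi faces of dimension at most $d-2$.

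Sites nearest to the two ends lie within $\frac14$ of $p$ and $q$, respectively. Each Voronoi facet has normal $\nu=(v-u)/|v-u|$, so $|v-u|=(v-u)\cdot\nu$. Steps 1 and 2, with surface measure in place of arc length, give

$$
t\le\frac t2+\frac1A\Bigl(d\operatorname{vol}(R)+\int_{\partial R}\rho\Bigr).
$$

Here $\operatorname{vol}(R)=A$, and $\rho\le\frac18$ on the two bases. The lateral surface has area $8(d-1)A$, and the mean of $\rho$ on it is at most $\frac18+\frac14$. Hence $t/2\le d+\frac14+3(d-1)<4d$. ∎
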